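# A short proof of the Cortiñas–Thom comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas and Thom proved that, for a locally convex algebra stabilized by a Fréchet operator ideal, the various topological K-theories agree and differ from algebraic K-theory by algebraic cyclic homology. Their proof imports three substantial theorems: excision for infinitesimal K-theory, the Cuntz–Thom diffeotopy invariance theorem, and the Cuntz–Thom computation of $kk_0$. We give a short proof that assumes none of them. The first is replaced by a computation in one ring of $2\times2$ matrices, the second by an identity in one split extension, and the third by a Yoneda argument.

## 1. Introduction

### Conventions

Algebras need not be unital. A *locally convex algebra* is a complete locally convex $\mathbb C$-algebra with jointly continuous multiplication, and $\hat\otimes$ is the completed projective tensor product. Let $H$ be a separable infinite-dimensional Hilbert space and $\mathcal B=\mathcal B(H)$. A *Fréchet ideal* is a nonzero proper ideal $\mathcal J\subset\mathcal B$ with a Fréchet topology for which the inclusion is continuous.

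For a functor $E$ from unital $\mathbb Q$-algebras to spectra, put
$$E(\Lambda,I)=\operatorname{fib}\big(E(\Lambda)\to E(\Lambda/I)\big),\qquad E^h(\Lambda)=|E(\Lambda[\Delta^\bullet])|,$$
where $\Lambda[\Delta^p]=\Lambda\otimes\mathbb Q[t_0,\dots,t_p]/(\sum t_i-1)$. Every such functor is extended to all $\mathbb Q$-algebras by $E(Y)=E(Y^+,Y)$, where $Y^+=\mathbb Q\oplus Y$. We call $Y$ *$E$-regular* if $E(Y)\to E(Y[t_1,\dots,t_m])$ is an equivalence for all $m$.

Let $K$ be nonconnective algebraic K-theory and $KH=K^h$. Cyclic, negative cyclic and periodic cyclic homology $HC,HN,HP$ are algebraic and taken over $\mathbb Q$. Infinitesimal K-theory $K^{\inf}$ is the fibre of the Jones–Goodwillie character $K\to HN$.

For a locally convex algebra $R$, put $R^{\rm alg}_\bullet=R[\Delta^\bullet]$ and $R^{\rm dif}_\bullet=C^\infty(\Delta^\bullet)\hat\otimes R$. The diffeotopy and Karoubi–Villamayor theories are
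$$KD(R)=|K(R^{\rm dif}_\bullet)|,\quad KV(R)=|\tau_{\ge1}K(R^{\rm alg}_\bullet)|,\quad KV^{\rm dif}(R)=|\tau_{\ge1}K(R^{\rm dif}_\bullet)|.$$
Finally, $kk$ denotes Cuntz's bivariant K-theory of locally convex algebras [Cu].

### The theorem

**Theorem** (Cortiñas–Thom [CT, Theorems 6.2.1 and 6.3.1]). *Let $L$ be a locally convex algebra, $\mathcal J$ a Fréchet ideal and $A$ any $\mathbb C$-algebra. Put $R=L\hat\otimes\mathcal J$.*

**(i)** *The functors $K^{\inf}(A\otimes_{\mathbb C}(-\hat\otimes\mathcal J))$ and $KH(A\otimes_{\mathbb C}(-\hat\otimes\mathcal J))$ are diffeotopy invariant.*

**(ii)** *The algebra $A\otimes_{\mathbb C}R$ is $K^{\inf}$-regular.*

**(iii)** *The comparison maps give natural isomorphisms*
$$KD_n(R)\cong KH_n(R)\cong kk_n(\mathbb C,R)\quad(n\in\mathbb Z),$$
$$KV_n(R)\cong KV_n^{\rm dif}(R)\cong KH_n(R)\quad(n\ge1),\qquad K_n(R)\cong KH_n(R)\quad(n\le0).$$
*We write $K^{\rm top}_n(R)$ for the 2-periodic groups in the first line.*

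**(iv)** *There is a natural long exact sequence whose segments, for $n\in\mathbb Z$, are*
$$K_1^{\rm top}(R)\to HC_{2n-1}(R)\to K_{2n}(R)\to K_0^{\rm top}(R)\to HC_{2n-2}(R)\to K_{2n-1}(R)\to K_1^{\rm top}(R).$$

In [CT] these segments are drawn as six-term diagrams; see the remark at the end of §5.

### Previous proofs

The theorem grew out of results announced by Wodzicki [Wo]. The proof in [CT], presented again in [Co2, §12], rests on three theorems:

1. excision for $K^{\inf}$ [Co1];
2. the Cuntz–Thom version [CuT] of Higson's homotopy invariance theorem [Hi], proved with Kasparov modules for harmonic Banach ideals and extended in [CT] to Fréchet ideals;
3. the computation of $kk_0(\mathbb C,L\hat\otimes\mathcal J)$ for harmonic ideals [CuT, §6].

Shorter routes to the first two are known. Land and Tamme [LT] deduce excision from their theorem on pullbacks of ring spectra. Cuntz, Meyer and Rosenberg [CMR, Lemma 3.26] prove homotopy invariance by dyadic subdivision. Abadie and Cortiñas [AC, §§7–8] adapt that argument to crossed products of sequence ideals and apply it to $KH$ and $K^{\inf}$. In the direction of the third, Datta and Mukherjee [DM] recently proved a corepresentability theorem in a stable $\infty$-category built from bornological algebras. The simplest earlier proof I know is [CT] with the improvements of [LT] and [CMR, AC] substituted.

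### What is new

Only the proof is new.

- **Excision (§2)** follows by comparing the two corners of one explicit matrix ring. As in [LT], the principle is that $K^{\inf}$ cannot distinguish a derived quotient from an ordinary one. But the lax pullback of stable $\infty$-categories, the $\odot$-ring and the computation of its underlying spectrum are not needed. In their place we compute two ideals.
- **Homotopy invariance (§3)** is proved directly for every Fréchet ideal. The dyadic idea comes from [CMR], and the use of nilinvariance to pass from exponent 2 to exponent 1 comes from [CT]. Here they reduce to one identity in one split extension. There are no Kasparov modules, harmonic ideals or crossed products, and no reduction from one operator ideal to another.
- **The computation of $kk$ (§5)** is a formal consequence of its universal property.

Section 4 is a shortened form of the character argument of [CT, §§2–4]. It needs neither Vorst's method nor excision for $HP$ or $KD$. No result of [CT], [CuT], [Co1], [LT] or [AC] is used in the proof.

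### Standard results used

Besides elementary facts about $K_0$ and tensor products, we use the following. None concerns ideals of $\mathcal B$.

**(A) Localization.** $K$ and $HN$ extend to Morita invariant functors on small dg categories over $\mathbb Q$, and the character is natural. For a full dg subcategory $\mathcal S\subset\mathcal T$ with Drinfeld quotient $\mathcal T/\mathcal S$, both send $\mathcal S\to\mathcal T\to\mathcal T/\mathcal S$ to a fibre sequence [Dr, Ke, Sch, CiT]. Hence so does $K^{\inf}$.

**(B) Goodwillie's theorem** [G2]. Let $D\to D'$ be a map of unital dg $\mathbb Q$-algebras in homological degrees $\ge0$ (equivalently, of simplicial algebras). If $H_0D\to H_0D'$ is onto with nilpotent kernel, then $K^{\inf}(D)\simeq K^{\inf}(D')$. No rationalization is needed, since the relative K-groups are already rational; see [DGM, Ch. 7].

**(C) Cyclic homology** [Lo, G1]. $HC(Y)$ is computed by Connes' complex $C^\lambda_q(Y)=(Y^{\otimes(q+1)})_{\mathbb Z/(q+1)}$. There is a natural fibre sequence $\Sigma HC\to HN\to HP$. Every unital $\mathbb Q$-algebra is $HP$-regular.

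**(D) Homotopy K-theory** [We]. $KH$ is Morita invariant on unital rings, sends extensions to fibre sequences, and vanishes on nilpotent rings.

**(E) The basic properties of $kk$** [Cu]. Let $\mathfrak K$ be the algebra of rapidly decreasing matrices. Call a functor from locally convex algebras to abelian groups a *$kk$-functor* if it is diffeotopy invariant, is half exact on continuously linearly split extensions, and inverts the corner inclusions $B\to\mathfrak K\hat\otimes B$.

Every $kk$-functor extends uniquely to an additive functor on the category with morphism groups $kk_0(B,B')$. The functor $kk_0(\mathbb C,-)$ is a split exact, matrix stable $kk$-functor. For the smooth suspension $S$ there is a natural $kk$-equivalence $S^2B\simeq B$. The groups $kk_n(\mathbb C,B)$ are 2-periodic, and $kk_1(\mathbb C,B)\cong kk_0(\mathbb C,SB)$.

## 2. Excision from a matrix ring

In this section $E=K^{\inf}$ and algebras are over $\mathbb Q$. A homomorphism between unital algebras induces a functor on categories of idempotent matrices, and hence a map on $E$, even if it does not preserve the unit.

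**Lemma 1.** *Let $e$ be an idempotent in a unital algebra $T$, and let $N\subset TeT$ be an ideal of $T$. Then $E(eTe,eNe)\to E(T,N)$ is an equivalence.*

*Proof.* Let $\mathcal T$ be the linear category whose two objects are the right modules $T$ and $eT$, and let $\mathcal S$ be the full subcategory on $eT$. They are Morita equivalent to $T$ and $eTe$ respectively.

The Drinfeld quotient $\mathcal T/\mathcal S$ is obtained by freely adjoining an endomorphism $h$ of $eT$ of degree 1 with $dh=\mathrm{id}$. The object $eT$ becomes contractible, so $\mathcal T/\mathcal S$ is Morita equivalent to the endomorphism algebra of its other object:
$$D(T)=\big(\cdots\to Te\otimes eTe\otimes eT\to Te\otimes eT\xrightarrow{\ \rm mult\ }T\big),\qquad H_0D(T)=T/TeT.$$
This construction is functorial in $(T,e)$. By (A) we get a map of fibre sequences
$$\begin{array}{ccccc}
E(eTe)&\to&E(T)&\to&E(D(T))\\
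\downarrow&&\downarrow&&\downarrow\\
E(eTe/eNe)&\to&E(T/N)&\to&E(D(T/N)).
\end{array}$$
Since $N\subset TeT$, the map $D(T)\to D(T/N)$ is an isomorphism on $H_0$. By (B) the right vertical map is an equivalence, so the left square is cartesian. ∎

**Proposition 2.** *For every ideal $I$ of an algebra $Y$, the sequence $E(I)\to E(Y)\to E(Y/I)$ is a fibre sequence.*

*Proof.* Put $\Lambda=Y^+$. We must show that $E(I^+,I)\to E(\Lambda,I)$ is an equivalence. Consider
$$T=\begin{pmatrix}I^+&I\\ \Lambda&\Lambda\end{pmatrix}\subset M_2\Lambda,\qquad N=M_2I.$$
Both of the ideals
$$Te_{11}T=\begin{pmatrix}I^+&I\\ \Lambda&I\end{pmatrix},\qquad Te_{22}T=\begin{pmatrix}I&I\\ \Lambda&\Lambda\end{pmatrix}$$
contain $N$. So Lemma 1 applies to both corners of $T$. It also applies to both corners of $M_2\Lambda$. Thus all horizontal maps in the commutative diagram
$$\begin{array}{ccccc}
E(I^+,I)&\xrightarrow{\ 11\ }&E(T,N)&\xleftarrow{\ 22\ }&E(\Lambda,I)\\
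\downarrow&&\downarrow&&\|\\
E(\Lambda,I)&\xrightarrow{\ 11\ }&E(M_2\Lambda,N)&\xleftarrow{\ 22\ }&E(\Lambda,I)
\end{array}$$
are equivalences. Hence the middle vertical map is an equivalence, and then so is the left one. ∎

Call a functor $F$ from $\mathbb C$-algebras, without topology, to abelian groups *good* if:

- it is split exact;
- it is $M_2$-stable, that is, it inverts the corner inclusions $Y\to M_2Y$;
- it inverts the inclusion $I\to Y$ of every ideal containing $Y^2$.

**Corollary 3.** *For every $\mathbb C$-algebra $A$ and $n\in\mathbb Z$, the functors $K^{\inf}_n(A\otimes_{\mathbb C}-)$ and $KH_n(A\otimes_{\mathbb C}-)$ are good.*

*Proof.* Tensoring with $A$ preserves the three kinds of diagram in the definition, so we may take $A=\mathbb C$. Both theories satisfy excision and vanish on square-zero algebras, by Proposition 2, (B) and (D). This gives the first and third properties. The second holds for unital algebras by Morita invariance. It follows in general by applying excision to $Y\to Y^+\to\mathbb Q$ and to $M_2$ of this extension. ∎

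## 3. Homotopy invariance

We first recall two standard facts.

**Lemma 4.** *Let $F$ be split exact and $M_2$-stable.*

(a) *If $f,g:X\to Y$ are homomorphisms with $f(X)g(X)=g(X)f(X)=0$, then $(f+g)_*=f_*+g_*$.*

(b) *Let $Y$ be an ideal in a unital algebra containing elements $v,w$ with $wv=1$. Then $y\mapsto vyw$ induces the identity of $F(Y)$.*

*The same holds for functors on locally convex algebras, provided $v$ and $w$ multiply $Y$ continuously.*

*Proof.* (a) Factor $f+g$ through the diagonal $X\to X\times X$, and use $F(X\times X)=F(X)\oplus F(X)$.

(b) The endomorphism $z\mapsto\operatorname{diag}(v,1)\,z\operatorname{diag}(w,1)$ of $M_2Y$ fixes the lower corner, so it induces the identity of $F(M_2Y)$. On the upper corner it is the given map. ∎

For an isometry $V$ we write $\operatorname{Ad}V(x)=VxV^*$.

Let $R=L\hat\otimes\mathcal J$. The left and right actions of $\mathcal B$ on $\mathcal J$ are separately continuous by the closed graph theorem, and hence jointly continuous by Banach–Steinhaus. They therefore extend to $R$, making $R$ an ideal in $\mathcal B\ltimes R$. By the definition of the projective seminorms, for each continuous seminorm $q$ on $R$ there is another one, $q'$, with
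$$q(uxv)\le\|u\|\,\|v\|\,q'(x)\qquad(u,v\in\mathcal B,\ x\in R).\tag{1}$$

Let $(\delta_n)_{n\ge1}$ be the standard basis of $\ell^2$. Fix a unitary $U$ from the Hilbert tensor product $\ell^2\otimes H$ onto $H$. Define $V(\xi)\in\mathcal B$ by $V(\xi)h=U(\xi\otimes h)$, so that $V(\eta)^*V(\xi)=\langle\eta,\xi\rangle1$. Put $V_n=V(\delta_n)$. For $i=0,1$, let $W_i$ be the isometry with $W_iV_n=V_{2n+i}$ for all $n$. The isometries $V_1,W_0,W_1$ have orthogonal ranges.

Let $P$ be the algebra of functions $[0,1]\to R$ that are Lipschitz with respect to every continuous seminorm.

**Proposition 5.** *If $F$ is good, then $\mathrm{ev}_0$ and $\mathrm{ev}_1$ induce the same map $F(P)\to F(R)$.*

*Proof.* **Step 1: summation.** For $p=1,2,\infty$, let $\ell^pR$ be the algebra of sequences $(x_n)_{n\ge1}$ in $R$ such that $(q(x_n))\in\ell^p$ for every continuous seminorm $q$. Since multiplication in $R$ is jointly continuous, $\ell^1R\subset\ell^2R$ are ideals of $\ell^\infty R$. By Cauchy–Schwarz, $(\ell^2R)^2\subset\ell^1R$. Hence $F(\ell^1R)\cong F(\ell^2R)$.

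On each of these algebras define homomorphisms
$$\varepsilon(x)=x_1,\qquad\rho_0(x)=(x_{2n})_n,\qquad\rho_1(x)=(x_{2n+1})_n.$$
By (1) and completeness, $\sigma(x)=\sum_nV_nx_nV_n^*$ defines a homomorphism $\ell^1R\to R$. Separating the first term, the even terms and the remaining odd terms gives
$$\sigma=\operatorname{Ad}V_1\circ\varepsilon+\operatorname{Ad}W_0\circ\sigma\rho_0+\operatorname{Ad}W_1\circ\sigma\rho_1.$$
The three summands are orthogonal. By Lemma 4, the map $s:F(\ell^2R)\cong F(\ell^1R)\xrightarrow{\sigma_*}F(R)$ satisfies
$$s=\varepsilon_*+s\circ(\rho_{0*}+\rho_{1*}).\tag{2}$$

**Step 2: subdivision.** Let $I_1=[0,1]$, and let $I_{2n}$ and $I_{2n+1}$ be the left and right halves of $I_n$. Then $\sum_n|I_n|^2=2$. Write $a_n,m_n,b_n$ for the left endpoint, midpoint and right endpoint of $I_n$. The algebra
$$X=\{(f,x)\in P\times\ell^\infty R:\ (x_n-f(a_n))_n\in\ell^2R\}$$
is an extension $0\to\ell^2R\to X\to P\to0$. By the Lipschitz condition, this extension has the three multiplicative sections
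$$a(f)=(f,(f(a_n))_n),\quad m(f)=(f,(f(m_n))_n),\quad b(f)=(f,(f(b_n))_n).$$
Put $\rho_i(f,x)=(f,\rho_ix)$ and $\varepsilon(f,x)=x_1$. Then
$$\rho_0a=a,\qquad\rho_0b=m=\rho_1a,\qquad\rho_1b=b,\qquad\varepsilon a=\mathrm{ev}_0,\qquad\varepsilon b=\mathrm{ev}_1.$$
In particular, each $\rho_i$ preserves $X=a(P)+\ell^2R$.

Split exactness identifies $F(\ell^2R)$ with the kernel of $F(X)\to F(P)$. For $z\in F(P)$, the element $d=b_*z-a_*z$ lies in this kernel, and
$$(\rho_{0*}+\rho_{1*})d=(m_*z-a_*z)+(b_*z-m_*z)=d.$$
Now (2) reads $s(d)=\varepsilon_*d+s(d)$. Therefore $0=\varepsilon_*d=\mathrm{ev}_{1*}z-\mathrm{ev}_{0*}z$. ∎

**Proof of (i) and (ii).** Let $E$ be $K^{\inf}$ or $KH$. There is a homomorphism $C^\infty[0,1]\hat\otimes R\to P$ compatible with evaluation. So Corollary 3 and Proposition 5 show that each functor $E_n(A\otimes_{\mathbb C}(-\hat\otimes\mathcal J))$ is diffeotopy invariant.

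Since $\Delta^p$ is smoothly contractible, $L\to C^\infty(\Delta^p)\hat\otimes L$ is a diffeotopy equivalence. Hence
$$E(A\otimes_{\mathbb C}R)\xrightarrow{\ \simeq\ }E(A\otimes_{\mathbb C}R_p^{\rm dif}).\tag{3}$$
The case $p=1$ is (i) at the level of spectra.

Next consider the homomorphism
$$A[t]\otimes_{\mathbb C}R\to A[t]\otimes_{\mathbb C}P,\qquad ct^k\otimes x\mapsto ct^k\otimes(r\mapsto r^kx).$$
Its evaluation at $r=1$ is the identity, and its evaluation at $r=0$ is the retraction $t\mapsto0$ onto $A\otimes_{\mathbb C}R$. Proposition 5, applied to $E_n(A[t]\otimes_{\mathbb C}-)$, gives $E(A\otimes_{\mathbb C}R)\simeq E(A[t]\otimes_{\mathbb C}R)$. As $A$ is arbitrary, we can iterate. Thus $A\otimes_{\mathbb C}R$ is $E$-regular, which proves (ii). ∎

## 4. The exact sequence and the simplicial theories

**Lemma 6.** *Let $Y_\bullet$ be a simplicial $\mathbb Q$-algebra whose underlying simplicial vector space is a unital $\mathbb Q[\Delta^\bullet]$-module. Then $|HC(Y_\bullet)|\simeq0$.*

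*Proof.* A coordinate on $\Delta^1$ has faces $0$ and $1$, so $\pi_0\mathbb Q[\Delta^\bullet]$ is the zero ring. Hence every simplicial $\mathbb Q[\Delta^\bullet]$-module has zero homotopy groups. This applies to $Y_\bullet^{\otimes(q+1)}$, with the action on the first factor. Its direct summand $C_q^\lambda(Y_\bullet)$ is therefore acyclic for every $q$. So the first quadrant double complex $C^\lambda_*(Y_\bullet)$ is acyclic. ∎

Write $E^{\rm nil}=\operatorname{fib}(E\to E^h)$. By (C), $HP^{\rm nil}\simeq0$. By Lemma 6, $HC^h\simeq0$. Hence $HN^{\rm nil}\simeq\Sigma HC^{\rm nil}\simeq\Sigma HC$, and there is a natural fibre sequence
$$(K^{\inf})^{\rm nil}(Y)\to K^{\rm nil}(Y)\to\Sigma HC(Y).$$
This holds first for unital algebras, and then for all $Y$ by taking fibres along $Y^+\to\mathbb Q$.

Suppose $Y$ is $K^{\inf}$-regular. By Proposition 2,
$$(K^{\inf})^h(Y)\simeq|K^{\inf}(Y[\Delta^\bullet])|\simeq K^{\inf}(Y),$$
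so the first term of the sequence vanishes. We obtain a fibre sequence
$$\Sigma HC(Y)\to K(Y)\to KH(Y),\tag{4}$$
natural in the $K^{\inf}$-regular algebra $Y$. Since $HC$ vanishes in negative degrees,
$$K_n(Y)\cong KH_n(Y)\qquad(n\le0).\tag{5}$$
By (ii), both (4) and (5) hold for every algebra $Y=A\otimes_{\mathbb C}(L\hat\otimes\mathcal J)$.

Now let $R_\bullet$ be $R^{\rm alg}_\bullet$ or $R^{\rm dif}_\bullet$. Each $R_p$ is of the form just mentioned. Also $KH(R)\simeq KH(R_p)$, by $KH$-regularity or by (3). Apply (4) in each degree, realize, and use Lemma 6:
$$|K(R_\bullet)|\xrightarrow{\ \simeq\ }|KH(R_\bullet)|\xleftarrow{\ \simeq\ }KH(R).$$
These equivalences are compatible with $R_\bullet^{\rm alg}\to R_\bullet^{\rm dif}$. So the comparison map $KH(R)\simeq|K(R^{\rm alg}_\bullet)|\to KD(R)$ is an equivalence.

By (5), $\tau_{\le0}K(R)\to\tau_{\le0}K(R_p)$ is an equivalence for all $p$. Hence the cofibre of
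$$|\tau_{\ge1}K(R_\bullet)|\to|K(R_\bullet)|$$
is $\tau_{\le0}K(R)$, and this map is an isomorphism on $\pi_n$ for $n\ge1$. This proves every assertion of (iii) that does not involve $kk$ or periodicity.

## 5. Comparison with $kk$

Let $\mathcal L=\ell^2\hat\otimes\overline{\ell^2}$ be the ideal of trace class operators. Let $e\in\mathfrak K\subset\mathcal L$ be the projection onto $\mathbb C\delta_1$. Write $\iota$ for the map $x\mapsto e\otimes x$, with values in $\mathfrak K\hat\otimes B$ or $\mathcal L\hat\otimes B$.

For $R=L\hat\otimes\mathcal J$, estimate (1) gives a continuous homomorphism
$$\mu:\mathcal L\hat\otimes R\to R,\qquad|\xi\rangle\langle\eta|\otimes x\mapsto V(\xi)\,x\,V(\eta)^*.$$
It satisfies $\mu\iota=\operatorname{Ad}V_1$. By Lemma 4,
$$\mu_*\iota_*=\mathrm{id}\quad\text{on }KH_n(R),\ K_0(R)\text{ and }kk_0(\mathbb C,R).\tag{6}$$

**Lemma 7.** *For each $n$, $KH_n(-\hat\otimes\mathcal J)$ is a $kk$-functor.*

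*Proof.* It is diffeotopy invariant by (i). It is half exact by (D), since $\hat\otimes$ preserves linearly split extensions. By (6), it remains to show that $\iota\mu$ induces the identity of $KH_n(\mathfrak K\hat\otimes R)$.

Define $j,j':\mathfrak K\hat\otimes R\to\mathfrak K\hat\otimes\mathfrak K\hat\otimes R$ by
$$j(k\otimes x)=k\otimes e\otimes x,\qquad j'(k\otimes x)=e\otimes k\otimes x.$$
These maps are conjugate by the permutation matrix of the flip of $\mathbb N\times\mathbb N$, which is a continuous multiplier of $\mathfrak K\hat\otimes\mathfrak K$. Hence $j_*=j'_*$ by Lemma 4. So $\iota\mu=(1\otimes\mu)j'$ induces the same map as $(1\otimes\mu)j=\operatorname{Ad}(1\otimes V_1)$, namely the identity. ∎

**Lemma 8.** *A natural transformation $\eta:\Phi\to\Psi$ of $kk$-functors commutes with all $kk$-morphisms.*

*Proof.* The matrix $u=\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}$ is an automorphism of $\Phi\oplus\Psi$ that is natural for homomorphisms. So $x\mapsto u(\Phi(x)\oplus\Psi(x))u^{-1}$ and $x\mapsto\Phi(x)\oplus\Psi(x)$ extend the same $kk$-functor. They are equal by the uniqueness in (E). Comparing lower left entries gives $\eta\Phi(x)=\Psi(x)\eta$. ∎

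Let $\alpha:K_0(B)\to kk_0(\mathbb C,B)$ be the usual natural map. For unital $B$, it sends an idempotent $p\in M_nB$ to the class of the homomorphism $\mathbb C\to M_nB$, $1\mapsto p$. It is well defined and additive by Lemma 4, and it extends to nonunital $B$ by split exactness.

**Proposition 9.** *The map $\alpha:K_0(R)\to kk_0(\mathbb C,R)$ is an isomorphism for $R=L\hat\otimes\mathcal J$.*

*Proof.* Put
$$\Phi(B)=K_0(\mathcal L\hat\otimes B),\qquad\Psi(B)=kk_0(\mathbb C,\mathcal L\hat\otimes B).$$
The first is a $kk$-functor by (5) and Lemma 7 for the ideal $\mathcal L$. The second is one by (E). The class $[e]\in\Phi(\mathbb C)$ defines a natural additive map
$$\beta:kk_0(\mathbb C,B)\to\Phi(B),\qquad\beta(x)=\Phi(x)[e].$$

We claim that $\beta\alpha=\iota_*$. For an idempotent $p\in B$ we have $\beta\alpha[p]=[e\otimes p]=\iota_*[p]$. The general case follows by naturality along $B\to M_n(B\oplus\mathbb C)$, where $B\oplus\mathbb C$ is the unitization. Indeed, this map is injective on $\Phi$, and for large $n$ it takes a given class in $K_0(B)$ to a difference of classes of idempotent elements.

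We also have $\alpha\beta=\iota_*$. To see this, apply Lemma 8 to $\alpha:\Phi\to\Psi$ and to $\iota_*:kk_0(\mathbb C,-)\to\Psi$:
$$\alpha\beta(x)=\alpha\,\Phi(x)[e]=\Psi(x)\,\alpha[e]=\Psi(x)\,\iota_*(1_{\mathbb C})=\iota_*(x).$$

Now take $B=R$. By (6) and the naturality of $\alpha$,
$$(\mu_*\beta)\alpha=\mu_*\iota_*=\mathrm{id},\qquad\alpha(\mu_*\beta)=\mu_*\alpha\beta=\mu_*\iota_*=\mathrm{id}.\qquad∎$$

**End of the proof of the Theorem.** Put $h_n(L)=KH_n(L\hat\otimes\mathcal J)$. The cone extension $0\to SL\to CL\to L\to0$ is linearly split, and $CL$ is smoothly contractible. By (D) and (i), $h_{n+1}(L)\cong h_n(SL)$. By Lemma 7 and (E),
$$h_{n+2}(L)\cong h_n(S^2L)\cong h_n(L).$$
Given $n\in\mathbb Z$, choose $r\in\{0,1\}$ of the same parity. Then (5) and Proposition 9 give natural isomorphisms
$$KH_n(R)\cong KH_0(S^rR)\cong K_0(S^rR)\cong kk_0(\mathbb C,S^rR)\cong kk_n(\mathbb C,R).$$
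This completes (iii). With these identifications, the long exact homotopy sequence of (4) for $Y=R$ is (iv). ∎

**Remark (the six-term diagram).** The two ends of a segment in (iv) are $K^{\rm top}_{2n+1}$ and $K^{\rm top}_{2n-1}$. In [CT] they are drawn as one vertex. The diagram must be read as a spiral, with $n$ decreasing on each turn, and this is what the proof in [CT] gives.

Exactness at that vertex with $n$ held fixed is false in general. The map $K_1(R)\to K_1^{\rm top}(R)$ is always onto, so for $n=1$ such exactness would force $K_3(R)\to K_3^{\rm top}(R)$ to be onto. Take $L=\mathbb C[z,z^{-1}]$ with its finest locally convex topology and $\mathcal J=\mathcal L$, so that $R=\mathcal L[z,z^{-1}]$. The boundary map of the fundamental theorem would then make $K_2(\mathcal L)\to KH_2(\mathcal L)=\mathbb Z$ onto. But that map is zero [CT, Proposition 7.2.1]. This remark is not used in the proof above.
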